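\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}\newcommand{\1}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\norm}[1]{\lVert#1\rVert}\newcommand{\av}[1]{\langle#1\rangle}

\title{The Spin Hall Conductivity of the\\ Disordered Rashba Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

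\begin{abstract}
We study the Rashba--Dresselhaus Hamiltonian on the square lattice with an i.i.d.\ scalar potential. We prove that its static spin Hall conductivity, defined by the Kubo formula, is zero for every non-constant single-site distribution, although the clean Rashba model has a nonzero value. The proof is not perturbative and does not assume a steady state. For weak Gaussian potentials we also derive the spin Boltzmann equation. It yields the crossover from the clean value to zero and the D'yakonov--Perel' law of spin relaxation.
\end{abstract}

\section{Introduction}

In 1971, D'yakonov and Perel' predicted two effects of spin-orbit coupling in a conductor. An electric current induces a transverse flow of spin \cite{DP1}, now called the spin Hall effect. Moreover, the spin of a carrier relaxes, because it precesses around an axis which changes at each collision \cite{DP2}. The basic model for both effects is the two-dimensional electron gas with Rashba coupling. Sinova et al.\ \cite{Sinova} found that its spin Hall conductivity has the universal modulus $1/(8\pi)$ in the absence of impurities.

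Soon afterwards, Inoue, Bauer and Molenkamp \cite{IBM} argued that arbitrarily weak scalar disorder cancels this value through vertex corrections. Mishchenko, Shytov and Halperin \cite{MSH} computed the full frequency dependence in the ladder approximation. These calculations and the numerical work \cite{Nomura} led to the prediction that the static spin Hall conductivity is exactly zero at every disorder strength.

The accepted explanation is due to Dimitrova \cite{Dimitrova} and to Chalaev and Loss \cite{CL}; see also \cite{ESL}. The spin current is the time derivative of a spin component, so it vanishes once the magnetization has become stationary. Stationarity is an explicit assumption in \cite{CL}, and it is the heart of the matter. In the clean model the linear response of the magnetization grows linearly in time. The subtlety of this argument in infinite volume is also pointed out in \cite{Nomura}.

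The mathematical theory of spin conductivities concentrates on insulators, see for example \cite{MPT}. Pure point spectrum excludes ballistic motion \cite{Simon}, and it has recently been obtained at every disorder for the spinless planar Anderson model with uniform potential \cite{OpenAI}. With spin-orbit coupling, however, one expects a metallic phase in two dimensions \cite{HLN}. At weak disorder, the linear Boltzmann equation for spinless particles was derived in \cite{Spohn,EY,Chen}. Black, Drogin and Hern\'andez \cite{BDH} reached diffusive time scales, also on $\Z^2$, by means of self-consistent equations. For spinorial kinetic equations see \cite{SP}. We are not aware of an earlier proof of the cancellation, or of a rigorous derivation of the D'yakonov--Perel' law from a random Schr\"odinger operator.

We prove both for the tight-binding model. Theorem~\ref{thm:main} establishes the cancellation for every non-constant i.i.d.\ potential, whatever the spectral type. Theorem~\ref{thm:kinetic} describes how it sets in at weak disorder.

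The main obstacle in the first proof is time reversal symmetry, which forbids backscattering within a Kramers pair. A single pair of helical channels can therefore stay ballistic under any scalar potential. We distinguish two cases by the rank of the imaginary part of the Green function on the real axis. If there is more than one Kramers pair, resampling single sites turns a conserved quantity into a constant spin matrix which commutes with the hopping. Otherwise, a bound of Landauer type shows that there are too few channels to carry a bulk current. As in the work of Jak\v si\'c and Last \cite{JL}, we combine single-site perturbations with the uniqueness theorem for boundary values. The second proof follows the strategy of \cite{BDH}, with a matrix-valued self-consistent equation whose traceless part is the vertex correction.

The model and the results are stated in section 2. Section 3 rewrites the Kubo formula and evaluates it for the clean model. After collecting our tools in section 4, we prove the theorems in section 5. The proof of one fluctuation estimate is deferred to section 6.

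\section{Main Result}

We work on $\ell^2(\Z^2;\C^2)$. Let $\delta_x\colon\C^2\to\ell^2(\Z^2;\C^2)$ be the embedding at the site $x$, and write $A_{xy}=\delta_x^*A\delta_y$. We identify translation invariant operators with their symbols on the torus, whose normalized measure is $\mathrm dk$. The Pauli matrices are $\sigma=(\sigma_1,\sigma_2,\sigma_3)$.

Given a Rashba coupling $\alpha\in\R$ and a Dresselhaus coupling $\beta\in\R$, put $b_1=(\beta,-\alpha,0)$, $b_2=(\alpha,-\beta,0)$ and
\[
\eps_0(k)=-2\cos k_1-2\cos k_2,\qquad d(k)=2b_1\sin k_1+2b_2\sin k_2 .
\]
Note that $b_1\times b_2=(0,0,D)$ with $D=\alpha^2-\beta^2$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\eps_0+d\cdot\sigma+V,
\end{equation}
where $(V_x)_{x\in\Z^2}$ are i.i.d.\ real random variables. Its hopping matrices $H_{x,x+e_j}=-1-\ii b_j\cdot\sigma$ are invertible. With the position operators $X_j$, the velocity and the conventional spin current are
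\[
v_j=\ii[H,X_j],\qquad J_j=\tfrac14(v_j\sigma_3+\sigma_3v_j)=\sigma_3\sin k_j .
\]

We use the standard framework of linear response theory \cite{BGKS,KLM}. A random operator is \emph{covariant} if translating $V$ conjugates it by the same translation. On bounded covariant operators, $\tau(A)=\E\tr A_{00}$ is a trace and $\norm A_2=\tau(A^*A)^{1/2}$ is a Hilbert norm. Left and right multiplication by spectral projections of $H$ are commuting spectral measures on the completion. Hence
\[
m_{B,C}(I\times I')=\tau\big(\1_I(H)B\,\1_{I'}(H)C\big)
\]
defines a complex measure on $\R^2$ of total variation at most $\norm B_2\norm C_2$. We denote points of $\R^2$ by $(E,E')$, and set $\omega=E-E'$ and $B(t)=e^{\ii tH}Be^{-\ii tH}$.

Let $f$ be the Fermi--Dirac function with chemical potential $\mu$ and temperature $T\ge0$; for $T=0$ it is $\1_{(-\infty,\mu]}$. Let $f^{[1]}(E,E')=(f(E)-f(E'))/\omega$. On the diagonal, $f^{[1]}=f'$ if $T>0$ and $f^{[1]}=0$ if $T=0$. For an electric field in direction $j$, switched on at the rate $\eta>0$, the response of $J_i$ is given by the \emph{Kubo formula}
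\begin{equation}\label{eq:kubo}
\Sigma_{ij}(\eta,\mu,T)=-\iint\frac{f^{[1]}(E,E')}{\eta-\ii\omega}\dd m_{J_i,v_j}.
\end{equation}
This is the spectral form of $-\int_0^\infty e^{-\eta t}\tau\big(J_i(t)\,\ii[f(H),X_j]\big)\dd t$. Lemma~\ref{lem:current} shows that \eqref{eq:kubo} converges absolutely, also for $T=0$.

\begin{thm}[Vanishing Spin Hall Conductivity]\label{thm:main}
Let $\alpha,\beta\in\R$ and suppose that $V_0$ is not almost surely constant. Then, for $i,j\in\{1,2\}$,
\[
\lim_{\eta\downarrow0}\Sigma_{ij}(\eta,\mu,T)=0 .
\]
For $T>0$ this holds uniformly in $\mu$. For $T=0$ it holds for almost every $\mu$ and in $L^1(\mathrm d\mu)$.
\end{thm}

No regularity or moment condition is imposed on $V_0$. For $V=0$ the limit is not zero in general, see Lemma~\ref{lem:clean}.

To describe the crossover, let $V=\lambda\xi$ with independent standard Gaussians $\xi_x$ and let $\lambda\downarrow0$. We write $H=h+\lambda^2w+\lambda\xi$ and consider two regimes:
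\begin{itemize}
\item[(S)] \emph{Strong coupling:} $h=\eps_0+d\cdot\sigma$ with $D\ne0$, and $w=0$.
\item[(W)] \emph{Weak coupling:} $h=\eps_0$ and $w=d\cdot\sigma$. This is \eqref{eq:H} with couplings $\lambda^2\alpha$ and $\lambda^2\beta$.
\end{itemize}
Let $F_E$ be the Fermi curve, that is, the set of $k$ for which $E$ is an eigenvalue of $h(k)$. Let $p=p_E(k)$ be the corresponding eigenprojection. For almost every $E$, the coarea formula gives a measure $\nu_E$ on $F_E$ with $\delta(h(k)-E)\dd k=p\dd\nu_E$. Since $d$ is odd, $\int p\dd\nu_E$ is a scalar $\rho(E)$, the density of states per spin direction. If $\rho(E)>0$, we put
\[
\av y=\rho(E)^{-1}\int y\dd\nu_E,\qquad\gamma=2\pi\rho(E).
\]
For a continuous symbol $B$, let $y_t$ be the matrix-valued function on $F_E$ which solves the \emph{spin Boltzmann equation}
\begin{equation}\label{eq:boltzmann}
\partial_ty=\ii[w,y]+\gamma\big(p\av yp-y\big),\qquad y_0=pBp .
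\end{equation}
Its Laplace transform is $\hat y_s=\int_0^\infty e^{-st}y_t\dd t$.

\begin{thm}[Kinetic Limit]\label{thm:kinetic}
Let $B,C$ be continuous symbols, $s>0$ and $\eta=\lambda^2s$. In both regimes, every bounded and uniformly continuous $\Phi$ satisfies
\begin{equation}\label{eq:laplace}
\lim_{\lambda\downarrow0}\iint\frac{\eta\,\Phi(E,E')}{\eta-\ii\omega}\dd m_{B,C}=s\int\Phi(E,E)\rho(E)\tr\av{\hat y_sC}\dd E .
\end{equation}
In regime (W), every bounded and uniformly continuous $\varphi$ satisfies, locally uniformly in $t\ge0$,
\begin{equation}\label{eq:time}
\lim_{\lambda\downarrow0}\tau\big(\varphi(H)B(t/\lambda^2)C\big)=\int\varphi(E)\rho(E)\tr\av{y_tC}\dd E .
\end{equation}
\end{thm}

In the next statement, $\Sigma^0_{ij}(E)$ is the clean conductivity at Fermi energy $E$, defined in \eqref{eq:clean}.

\begin{cor}\label{cor}
\begin{itemize}
\item[(i)] In regime (S) with $\beta=0$ and $T>0$,
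\[
\lim_{\lambda\downarrow0}\Sigma_{ij}(\lambda^2s,\mu,T)=\int(-f'(E))\,\Sigma^0_{ij}(E)\,\frac{s}{s+\pi\rho(E)}\dd E .
\]
\item[(ii)] In regime (W), for $a,b\in\{1,2,3\}$,
\[
\lim_{\lambda\downarrow0}\tfrac12\tau\big(\varphi(H)\sigma_a(t/\lambda^2)\sigma_b\big)=\int\varphi(E)\rho(E)\,\mathcal C_E(t)_{ab}\dd E .
\]
The $3\times3$ matrix $\mathcal C_E(t)$ has the Laplace transform
\[
(s+\gamma\Lambda)^{-1}(1-\Lambda),\qquad\Lambda=\Big\langle\frac{|\Omega|^2-\Omega\Omega^{\mathsf T}}{(s+\gamma)^2+|\Omega|^2}\Big\rangle,\qquad\Omega=2d .
\]
If $(\alpha,\beta)$ is replaced by $(u\alpha,u\beta)$ and $u\to0$, then $\mathcal C_E(t/u^2)$ converges to $\exp\big(-t\gamma^{-1}\av{|\Omega|^2-\Omega\Omega^{\mathsf T}}\big)$.
\end{itemize}
\end{cor}

\begin{rem}
The factor in (i) agrees with formula (25) of \cite{MSH} at imaginary frequency, in the limit where the spin splitting dominates the collision rate $\gamma$. The last assertion of (ii) is the D'yakonov--Perel' law: the relaxation rate is \emph{inversely} proportional to $\gamma$. Our results concern the lattice model, and Theorem~\ref{thm:main} gives no rate of convergence.
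\end{rem}

Throughout, $R=R(\zeta)=(H-\zeta)^{-1}$. In estimates, $C$ and $c$ also denote positive constants.

\section{The Spin Current and the Clean Model}

The first part of the following lemma is the lattice form of the identity used in \cite{Dimitrova,CL,ESL}.

\begin{lem}\label{lem:current}
If $D=0$, then $m_{J_i,v_j}=0$. If $D\neq0$, put $S_1=-b_2\cdot\sigma/(4D)$ and $S_2=b_1\cdot\sigma/(4D)$. Then $m_{J_i,v_j}=\ii\omega\,m_{S_i,v_j}$, and for every bounded Borel function $\phi$,
\begin{equation}\label{eq:sumrule}
\iint\int_0^1\phi(uE+(1-u)E')\dd u\dd m_{S_i,v_j}=0 .
\end{equation}
In particular, for $T>0$,
\begin{equation}\label{eq:kubo2}
\Sigma_{ij}(\eta,\mu,T)=-\iint f^{[1]}(E,E')\frac{\eta}{\eta-\ii\omega}\dd m_{S_i,v_j}.
\end{equation}
\end{lem}

\begin{proof}
If $D=0$, then $b_1$ and $b_2$ are multiples of a unit vector $n\perp e_3$. Conjugation by $n\cdot\sigma$ fixes $H$ and $v_j$ and reverses the sign of $J_i$. This proves the first claim.

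For $a\in\R^3$ we have $\ii[H,a\cdot\sigma]=2(a\times d)\cdot\sigma$. Hence $\ii[H,S_i]=J_i$, which gives the relation between the two measures.

The left-hand side of \eqref{eq:sumrule} is the integral of $\phi$ against a finite complex measure on $\R$. For $\phi(x)=(x-\zeta)^{-2}$ with non-real $\zeta$, it equals $\tau(RS_iRv_j)=\E\tr(S_i(Rv_jR)_{00})$. The block $R_{00}$ does not change if $H$ is conjugated by $e^{\ii aX_j}$. Differentiating at $a=0$ gives $(Rv_jR)_{00}=0$. So the Stieltjes transform of the measure has zero derivative, and the measure vanishes.

Finally, \eqref{eq:kubo2} follows from \eqref{eq:sumrule} with $\phi=f'$ and from
\begin{equation}\label{eq:split}
\frac{\ii\omega}{\eta-\ii\omega}=-1+\frac\eta{\eta-\ii\omega}.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{lem:clean}
Let $V=0$, $D\ne0$ and $T>0$. As $\eta\downarrow0$, $\Sigma_{ij}(\eta,\mu,T)$ converges to $\int(-f')\Sigma_{ij}^0\dd E$, where
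\begin{equation}\label{eq:clean}
\Sigma^0_{ij}(E)=\int\tr(pS_ip\,v_j)\dd\nu_E .
\end{equation}
If $\beta=0$ and $\alpha>0$, then $\Sigma^0_{21}(E)<0$ for almost every $E\in(-4,-2-3\alpha)$.
\end{lem}

\begin{proof}
In \eqref{eq:kubo2}, only the diagonal $E=E'$ contributes to the limit. This gives \eqref{eq:clean}. The bands are $\eps_\pm=\eps_0\pm|d|$, with projections $p_\pm$ and $p_\pm v_1p_\pm=(\partial_1\eps_\pm)p_\pm$. For $\beta=0$ we have $\tr(p_\pm S_2)=\pm\sin k_1/(4\alpha r)$ with $r^2=\sin^2k_1+\sin^2k_2$. Integration by parts in $k_1$ yields
\begin{equation}\label{eq:cleanvalue}
\Sigma^0_{21}(E)=-\frac1{4\alpha}\int_{|\eps_0-E|<2\alpha r}\frac{\cos k_1\sin^2k_2}{r^3}\dd k .
\end{equation}
For the stated energies the domain of integration is open and nonempty. On it $\eps_0<-2$, and thus $\cos k_1>0$.
\end{proof}

If first $\alpha\downarrow0$ and then $E\downarrow-4$, the right-hand side of \eqref{eq:cleanvalue} tends to $-1/(8\pi)$, the value of \cite{Sinova}.

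\section{Tools}

The first three subsections prepare the proof of Theorem~\ref{thm:main}, and the last two that of Theorem~\ref{thm:kinetic}.

\subsection{Time Reversal and Resampling}

Let $\Theta$ be complex conjugation followed by $\ii\sigma_2$. It commutes with $H$ and anticommutes with $v_j$ and $\sigma_a$. The relation $\Theta R\Theta^{-1}=R^*$ means that $R_{yx}=\adj R_{xy}$, where $\adj$ is the adjugate of a $2\times2$ matrix. Therefore
\begin{equation}\label{eq:kramers}
R_{xx}=g_x\text{ is a scalar},\qquad|R_{xy}|=|R_{yx}|,\qquad(\Im R)_{xy}^*(\Im R)_{xy}\text{ is a scalar}.
\end{equation}

Let $V^z$ be obtained from $V$ by replacing $V_z$ with an independent copy, and put $r=V^z_z-V_z$. A prime marks quantities which belong to $V^z$. By \eqref{eq:kramers} and the resolvent identity,
\begin{equation}\label{eq:resample}
R'=R-t\,R\delta_z\delta_z^*R,\qquad t=\frac r{1+rg_z},\qquad g_z'(1+rg_z)=g_z .
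\end{equation}
If $V_0$ is not constant, then $\P(r\ne0\mid V)\ge c_V$ for a constant $c_V>0$. Thus a property of $V$ which holds almost surely on $\{r\ne0\}$ holds almost surely.

\begin{lem}\label{lem:influence}
Suppose that $V_0$ is not constant. Let $\mathcal A$ and $\mathcal B_z$ be measurable sets of potentials. Assume that, almost surely on $\{V\in\mathcal B_z,\ r\ne0\}$, exactly one of $V$ and $V^z$ lies in $\mathcal A$. Then $\P(\mathcal B_z)\to0$ as $|z|\to\infty$.
\end{lem}

\begin{proof}
We have $c_V\P(\mathcal B_z)\le\P(\1_{\mathcal A}(V)\ne\1_{\mathcal A}(V^z))$. The right-hand side tends to zero, because $\mathcal A$ can be approximated by sets which depend on finitely many sites.
\end{proof}

\subsection{Boundary Values}

Fix $V$, and let $A$ be bounded and self-adjoint and commute with $H$. For almost every $E$, the finite limits
\[
G_{xy}=R(E+\ii0)_{xy},\qquad N^A_{xy}=(A\Im R(E+\ii0))_{xy}
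\]
exist for all $x,y$. If $P_{\rm ac}$ is the projection onto the absolutely continuous subspace, then
\begin{equation}\label{eq:density}
(A\1_I(H)P_{\rm ac})_{xy}=\frac1\pi\int_IN^A_{xy}\dd E .
\end{equation}
We write $N=N^1$. As quadratic forms on finitely supported vectors, $N\ge0$ and $\pm N^A\le\norm AN$. The rank of $N$ is the multiplicity of the absolutely continuous spectrum at $E$.

\begin{lem}\label{lem:generic}
For every $V$ and almost every $E$ the following holds.
\begin{itemize}
\item[(a)] If $z-x$ is a multiple of $e_1$ or $e_2$, then $\det G_{zx}\ne0$.
\item[(b)] Let $x\ne y$ and $x_j\le y_j$. If $z=x-ne_j$ and $z'=y+n'e_j$ with $n,n'\ge1$, then
\[
\det G_{zx}\det G_{z'y}\neq\det G_{zy}\det G_{z'x}.
\]
\end{itemize}
\end{lem}

\begin{proof}
A polynomial in the entries of $R(\zeta)$ is of bounded type in the upper half plane. Its boundary values are therefore nonzero almost everywhere, unless it vanishes identically. Let $\zeta\to\infty$ along the imaginary axis and put $l=|z-x|_1$. Since $\delta_x$ maps into the domain of every power of $H$,
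\[
R_{zx}=-\zeta^{-l-1}(H^l)_{zx}+O(|\zeta|^{-l-2}).
\]
If $z-x$ is parallel to an axis, there is only one shortest path, and $(H^l)_{zx}$ is invertible. This proves (a). In (b), the left-hand side is of exact order $|\zeta|^{-2(n+n'+2)}$. The right-hand side is of smaller order, because $|z-y|_1>n$ and $|z'-x|_1>n'$.
\end{proof}

\subsection{Time Averages}

Let $B$ be bounded, covariant and self-adjoint. By the mean ergodic theorem, $B_u=u^{-1}\int_0^uB(t)\dd t$ converges in $\norm\cdot_2$ to the same limit $\bar B$ as $u\to+\infty$ and as $u\to-\infty$. The operator $\bar B$ is self-adjoint, commutes with $H$ and satisfies $\norm{\bar B}\le\norm B$. The restriction of $m_{C,B}$ to the diagonal is $m_{C,\bar B}$. In particular, $\tau(AB)=\tau(A\bar B)$ if $A$ commutes with $H$.

\begin{lem}\label{lem:average}
There is a sequence $\eta_n\downarrow0$ such that, for almost every $(E,V)$ and all $x,y$, the resolvent $R=R(E+\ii\eta_n)$ satisfies
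\[
\lim_n\eta_n(R^*BR)_{xy}=\lim_n\eta_n(RBR^*)_{xy}=N^{\bar B}_{xy}.
\]
\end{lem}

\begin{proof}
For $R=R(E+\ii\eta)$ we have $\eta R^*\bar BR=\eta R\bar BR^*=\bar B\Im R$. It suffices to show that $\eta(R^*(B-\bar B)R)_{xy}\to0$ in $L^1(I\times\P)$ for bounded intervals $I$. The other order of the resolvents is treated identically. We use $\int\eta\norm{R\delta_x}^2\dd E=\pi$, and the same identity for $R^*$.

First, $B_u-B=\ii[H,Y]$ with the bounded operator $Y=\int_0^u(1-t/u)B(t)\dd t$, and
\[
\eta R^*[H,Y]R=\eta\,(YR-R^*Y-2\ii\eta R^*YR).
\]
The entries of the right-hand side are $O(\eta^{1/2})$ in $L^1(I)$ for fixed $u$. Second, for $Y'=B_u-\bar B$, the Cauchy--Schwarz inequality gives
\[
\E\int\eta|(R^*Y'R)_{xy}|\dd E\le\Big(\pi\int\eta\,\tau(R^*Y'^2R)\dd E\Big)^{1/2}=\pi\norm{Y'}_2 .
\]
Now let $\eta\downarrow0$ and then $u\to\infty$.
\end{proof}

\subsection{Fermi Curves}

In this and the next subsection we are in regime (S) or (W). The band functions of $h$ are $\eps_0\pm|d|$ in (S) and $\eps_0$ in (W). We call $E$ \emph{regular} if the band functions are analytic and have nonzero gradient at their points on $F_E$, and $F_E$ contains no straight segment.

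\begin{lem}\label{lem:regular}
Almost every $E$ is regular.
\end{lem}

\begin{proof}
In regime (S), $d$ vanishes at only four points, and the bands are analytic elsewhere. By Sard's theorem it remains to exclude segments.

If a curve $F_E$ contains a segment, then $\det(h(k)-E)$ vanishes on the whole line through it. This line is not dense, so its direction $u$ is rational. Each line belongs to at most two energies. If uncountably many energies had a segment, then $\partial_u\eps$ would vanish on uncountably many parallel segments lying on different lines, for one band $\eps$ and one direction $u$. By analyticity, $\partial_u\eps$ would vanish identically. This is false, since $\eps$ is not constant near $k=0$ on any line through $0$.
\end{proof}

\begin{lem}\label{lem:shell}
Let $E$ be regular and $s>0$. Let $E_\lambda\to E$ be real, and let $\kappa=\kappa_\lambda\ge s/2$ satisfy $\lambda^2\kappa\to0$. Put $M=(h+\lambda^2w-E_\lambda-\ii\lambda^2\kappa)^{-1}$. For continuous symbols $Y$ and $C$,
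\[
\lambda^2\kappa\int M^*YMC\dd k=2\pi\kappa\int_{F_E}\int_0^\infty e^{-2\kappa t}e^{\ii tw}pYp\,e^{-\ii tw}C\dd t\dd\nu_E+o(1).
\]
In particular, $\Im M_{00}=\lambda^2\kappa\int M^*M\dd k\to\pi\rho(E)$.
\end{lem}

\begin{proof}
Away from $F_E$, the symbol $M$ is bounded. Near a component of $F_E$ with band $\eps$ and projection $p$, it equals $p(\eps+\lambda^2w-E_\lambda-\ii\lambda^2\kappa)^{-1}+O(1)$. The bounded terms contribute $O(\lambda^2\kappa|\log(\lambda^2\kappa)|)$.

In the main term we use $u=(\eps-E_\lambda)/(\lambda^2\kappa)$ as the transversal coordinate. Since $w/\kappa$ is bounded, the integrand is $O((1+u^2)^{-1})$. By dominated convergence we may evaluate $p$, $Y$, $C$, $w$ and the Jacobian on $F_E$, and integrate over all $u\in\R$. It remains to diagonalize $w$ and to apply
\begin{equation}\label{eq:residue}
\int\frac{\mathrm du}{(u+a+\ii)(u+b-\ii)}=\frac{2\pi}{2-\ii(a-b)},\qquad a,b\in\R.\qedhere
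\end{equation}
\end{proof}

\subsection{Fluctuation Estimate}

Fix a regular $E$, a number $s>0$ and a continuous symbol $B$. Put $\eta=\lambda^2s$, $R=R(E+\ii\eta/2)$ and
\begin{equation}\label{eq:gZ}
g=\E g_0,\qquad Z_x=\lambda^2(R^*BR)_{xx},\qquad Z=\E Z_0 .
\end{equation}

\begin{pro}\label{pro:fluct}
There is $c\in(0,1)$ such that, for all small $\lambda$,
\[
|g|\le\lambda^{-c},\qquad\norm{g_0-g}_{L^4(\P)}+\norm{Z_0-Z}_{L^4(\P)}\le\lambda^c .
\]
\end{pro}

We prove this proposition in section 6.

\section{Proof of the Main Result}

In sections 5.1--5.3 we assume that $D\neq0$ and that $V_0$ is not constant, and we prove Theorem~\ref{thm:main}. Sections 5.4 and 5.5 contain the proofs of Theorem~\ref{thm:kinetic} and Corollary~\ref{cor}.

\subsection{More than One Kramers Pair}

The next proposition applies to the velocities and also to the spin components. For the latter it says that the spin relaxes completely on the absolutely continuous spectrum of multiplicity greater than two.

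\begin{pro}\label{pro:many}
Let $B$ be a bounded self-adjoint symbol with $\Theta B\Theta^{-1}=-B$. Almost surely, $N^{\bar B}=0$ for almost every $E$ with $\rank N>2$.
\end{pro}

\begin{proof}
By Fubini's theorem we may fix $E$ such that, almost surely, the boundary values exist and the conclusions of Lemmas~\ref{lem:generic} and \ref{lem:average} hold. The same is then true for every $V^z$. The event $\rank N>2$ is translation invariant, so we may assume that it has probability one.

Since $N\ge0$, there are a Hilbert space $\mathfrak h$ and maps $\Gamma_x\colon\C^2\to\mathfrak h$ with $\Gamma_x^*\Gamma_y=N_{xy}$ whose ranges $K_x$ span $\mathfrak h$. There is also a bounded self-adjoint operator $\mathbf A$ on $\mathfrak h$ with $\Gamma_x^*\mathbf A\Gamma_y=N^{\bar B}_{xy}$. By \eqref{eq:kramers}, each $\Gamma_x$ is a multiple of an isometry, and each $\Gamma_x^*\Gamma_y$ is a multiple of a unitary. Hence $\dim K_x\in\{0,2\}$, and two of these spaces are equal or intersect trivially.

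\emph{Step 1: Every $K_z$ is invariant under $\mathbf A$.} We resample $V_z$ and work on $\{r\ne0\}$. The last identity in \eqref{eq:resample} shows that $1+rg_z\ne0$ at $E+\ii0$. So $t$ has a finite nonzero boundary value. Define
\[
\Gamma_x^+=\Gamma_x-t\,\Gamma_zG_{zx},\qquad\Gamma^-_x=\Gamma_x-\bar t\,\Gamma_zG_{xz}^* .
\]
Each family spans $\mathfrak h$, because $\Gamma_z^\pm$ is a nonzero multiple of $\Gamma_z$. We insert \eqref{eq:resample} into $\eta R'^*BR'$ and $\eta R'BR'^*$, and likewise with $B$ replaced by $1$. Since $B$ does not depend on $V$, Lemma~\ref{lem:average} gives, for both signs,
\begin{equation}\label{eq:pm}
N'_{xy}=(\Gamma_x^\pm)^*\Gamma_y^\pm,\qquad(N^{\bar B})'_{xy}=(\Gamma_x^\pm)^*\mathbf A\Gamma^\pm_y .
\end{equation}
Consider the scattering matrix $\mathcal S=1-2\ii t\,\Gamma_z\Gamma_z^*$. We have $2\ii N_{zx}=G_{zx}-G_{xz}^*$ and $\bar t-t=|t|^2(g_z-\bar g_z)$. Therefore
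\[
\mathcal S\Gamma_x^-=\Gamma_x-\Gamma_z\big[tG_{zx}+\big(\bar t-t-|t|^2(g_z-\bar g_z)\big)G_{xz}^*\big]=\Gamma_x^+ .
\]
By \eqref{eq:pm}, $\mathcal S$ is unitary and $\mathcal S^*\mathbf A\mathcal S=\mathbf A$. Thus $\mathbf A$ commutes with $\Gamma_z\Gamma_z^*$, which proves the claim.

From now on we use \eqref{eq:pm} to identify $(\mathfrak h',\Gamma_x',\mathbf A')$ with $(\mathfrak h,\Gamma^+_x,\mathbf A)$.

\emph{Step 2: No $K_x$ is trivial.} Let $z=x+ne_j$. If $K_x=0$, $K_z\ne0$ and $r\neq0$, then $\Gamma_x^+=-t\Gamma_zG_{zx}\neq0$ by Lemma~\ref{lem:generic}(a). Lemma~\ref{lem:influence} shows that $\P(K_x=0,K_z\ne0)\to0$ as $n\to\infty$. By stationarity, $\P(K_x\ne0,K_z=0)$ has the same value. Comparing both $x$ and $x+e_j$ with $z$, we find $\dim K_x=\dim K_{x+e_j}$ almost surely. As $\mathfrak h\neq0$, all $K_x$ are planes.

\emph{Step 3: The planes $K_x$ are pairwise different.} Since $\dim\mathfrak h>2$, there is $j$ with $\P(K_0\ne K_{e_j})>0$. The shift by $e_j$ is ergodic. Hence, on every half-line in direction $\pm e_j$, the edges whose endpoints have different planes have positive density. In particular, for every $x$, the sites $z$ with $K_z\ne K_x$ have positive lower density on every such half-line.

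Fix $x\ne y$ with $x_j\le y_j$. On the event $K_x=K_y$ we write $\Gamma_y=\Gamma_xq$ with an invertible matrix $q$. If moreover $K_z\ne K_x$ and $r\ne0$, then the ranges of
\[
\Gamma_x^+=\Gamma_x-t\Gamma_zG_{zx}\quad\text{and}\quad\Gamma_y^+=\Gamma_xq-t\Gamma_zG_{zy}
\]
agree only if $G_{zy}=G_{zx}q$. Lemma~\ref{lem:influence} yields
\[
\P(K_x=K_y\ne K_z,\ G_{zy}\ne G_{zx}q)\to0\qquad\text{as }|z|\to\infty .
\]
By Fatou's lemma, the sites $z$ for which this event occurs have lower density zero on each of the above half-lines, almost surely. Consequently, on the event $K_x=K_y$ there are $z=x-ne_j$ and $z'=y+n'e_j$ with $n,n'\geq1$ such that $G_{zy}=G_{zx}q$ and $G_{z'y}=G_{z'x}q$. Taking determinants contradicts Lemma~\ref{lem:generic}(b). So $\P(K_x=K_y)=0$.

\emph{Step 4: Conclusion.} By Steps 1 and 2, $\mathbf A\Gamma_x=\Gamma_xa_x$ with $a_x=N^{\bar B}_{xx}/\Im g_x$. For the resampled potential this reads $\mathbf A\Gamma_x^+=\Gamma_x^+a_x'$. Let $z\ne x$ and $r\neq0$. Since $K_x\cap K_z=0$, we can compare the components in $K_x$ and $K_z$, and obtain
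\begin{equation}\label{eq:intertwine}
a_x'=a_x,\qquad a_zG_{zx}=G_{zx}a_x .
\end{equation}
Both identities are obvious for $z=x$. Thus $a_x$ is almost surely unchanged by resampling any site. By Kolmogorov's zero-one law and stationarity, $a_x=a$ is deterministic and independent of $x$.

By \eqref{eq:intertwine}, $a$ commutes with all $G_{zx}$. The identities $(H-E)G=G(H-E)=1$ hold entrywise and involve only finite sums. Multiplying $aG=Ga$ by $H-E$ from both sides, we see that $a$ commutes with $H$, and hence with $b_1\cdot\sigma$ and $b_2\cdot\sigma$. Since $D\ne0$, the matrix $a$ is scalar, and $N^{\bar B}=aN$.

Finally, the two time directions give the same average, so $\Theta\bar B\Theta^{-1}=-\bar B$. The self-adjoint matrix $(\bar B\Im R)_{xx}$ is therefore traceless, and $a=0$.
\end{proof}

\subsection{The Flux Bound}

\begin{lem}\label{lem:flux}
Let $A=\bar v_j$ and $R=R(E+\ii\eta)$ with $\eta>0$. For a square $Q\subset\Z^2$ of side $\ell$, let $M_Q$ be the restriction of $A^2\Im R$ to $\ell^2(Q;\C^2)$. Then
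\[
\tau(A^4\Im R)\le C\ell^{-1}\,\E\tr\min(M_Q,1),
\]
where $C$ does not depend on $E$, $\eta$ or $\ell$.
\end{lem}

\begin{proof}
We take $j=1$. Let $\chi$ be the indicator function of $\{1,\dots,L\}^2$ with $L\ge\ell$, and put
\[
W=A(\Im R)^{1/2},\qquad I=\ii[H,\chi],\qquad K=WIW .
\]
The spectral theorem gives $\norm W\le\norm A\eta^{-1/2}$ and $\norm{(H-E)W}\le\norm A\eta^{1/2}$. Writing $I=\ii[H-E,\chi]$, we get $\norm K\le2\norm A^2$.

We first bound the trace norm of $K$ from above. Tile $\Z^2$ by squares of side $\ell$. The operator $I$ is bounded uniformly in $L$ and supported on at most $CL/\ell$ of the tiles. For each of these tiles $Q$, let $\Pi_Q$ and $\Pi_Q'$ be the spectral projections of $M_Q$ for $(1,\infty)$ and $[0,1]$. Denote their sums over $Q$ by $\Pi$ and $\Pi'$. Then $K'=W\Pi'I\Pi'W$ has trace norm at most $\norm I\sum_Q\tr(\Pi_Q'M_Q)$, and $K-K'$ has rank at most $2\rank\Pi$. The min-max principle for singular values implies
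\begin{equation}\label{eq:tracenorm}
\tr|K|\le2\norm K\rank\Pi+\tr|K'|\le C\sum_Q\tr\min(M_Q,1).
\end{equation}

For a lower bound we test $K$ against $\theta A$, where $\theta(x)=\min(1,\max(0,x_1/L))$. We have
\[
\tr(\theta AK)=\sum_{x,y}\tr\big((W\theta AW)_{xy}I_{yx}\big),
\]
and only $O(L)$ pairs of neighbours contribute. Moreover,
\[
\E\big|(W\theta AW)_{xy}-\theta(x)(AW^2)_{xy}\big|\le\norm A\norm W\Big(\E\sum_z\min(1,|z|/L)^2|W_{z0}|^2\Big)^{1/2},
\]
which tends to zero as $L\to\infty$. On the edge $\{x,x+e_i\}$, the operator $I$ equals $(\chi(x+e_i)-\chi(x))v_i$. By stationarity, this edge contributes $\theta(x)(\chi(x+e_i)-\chi(x))\,\tau(AW^2v_i)+o(1)$ to $\E\tr(\theta AK)$.

The upper and lower sides of the box cancel. On the left side $\theta=0$, and on the right side $\theta=1$. Hence
\[
\E\tr(\theta AK)=-L\,\tau(AW^2v_1)+o(L)=-L\,\tau(A^4\Im R)+o(L).
\]
In the last step we used that $AW^2$ commutes with $H$. Comparing with \eqref{eq:tracenorm} and letting $L\to\infty$ proves the lemma.
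\end{proof}

\begin{pro}\label{pro:velocity}
We have $\bar v_1=\bar v_2=0$.
\end{pro}

\begin{proof}
Let $A=\bar v_j$ and $\mathcal M=\{E:\rank N>2\}$. By Proposition~\ref{pro:many} and \eqref{eq:density}, almost surely $A\1_{\mathcal M}(H)P_{\rm ac}=0$. The same then holds for $A^2$, so $N^{A^2}=0$ almost everywhere on $\mathcal M$. Outside $\mathcal M$ we use $0\le N^{A^2}\le\norm A^2N$. In both cases $\rank N^{A^2}\le2$.

Thus $\lim_{\eta\downarrow0}\tr\min(M_Q,1)\le2$ for almost every $(E,V)$, while $\tr\min(M_Q,1)\le2\ell^2$ always. We integrate the bound of Lemma~\ref{lem:flux} over $|E|<u$ and let $\eta\downarrow0$. Stone's formula and dominated convergence give
\[
\tau\big(A^4\1_{(-u,u)}(H)\big)\le Cu/\ell .
\]
As $\ell$ and $u$ are arbitrary, $A=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The case $D=0$ is settled by Lemma~\ref{lem:current}. Let $D\ne0$ and $m=m_{S_i,v_j}$. By Proposition~\ref{pro:velocity}, the total variation $|m|$ gives no mass to the diagonal. Dominated convergence yields
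\begin{equation}\label{eq:tozero}
\iint\Big|\frac\eta{\eta-\ii\omega}\Big|\dd|m|\to0\qquad\text{as }\eta\downarrow0 .
\end{equation}
For $T>0$, the theorem follows from \eqref{eq:kubo2} and $|f^{[1]}|\le1/(4T)$.

Let $T=0$ and put $k_\mu=-f^{[1]}$. For $E\ne E'$, the function $\mu\mapsto k_\mu(E,E')$ is the uniform probability density on the interval between $E$ and $E'$. So $k_\mu$ is $|m|$-integrable for almost every $\mu$, and \eqref{eq:sumrule} says that $\iint k_\mu\dd m=0$ for almost every $\mu$. For these $\mu$, Lemma~\ref{lem:current} and \eqref{eq:split} give
\[
\Sigma_{ij}(\eta,\mu,0)=\iint k_\mu\frac\eta{\eta-\ii\omega}\dd m .
\]
This tends to zero by dominated convergence. Its norm in $L^1(\mathrm d\mu)$ is bounded by the left-hand side of \eqref{eq:tozero}.\qed

\subsection{Self-consistent Equations}

We return to the Gaussian model and to the notation \eqref{eq:gZ}.

\begin{pro}\label{pro:sce}
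Let $E$ be regular with $\rho(E)>0$, and let $B,C$ be continuous symbols. As $\lambda\downarrow0$,
\[
\Im g\to\pi\rho(E),\qquad\lambda^2\tau(R^*BRC)\to\gamma\tr\av{\hat y_sC}.
\]
\end{pro}

\begin{proof}
Let $\zeta=E+\ii\eta/2$ and $M=(h+\lambda^2w-\zeta-\lambda^2g)^{-1}$. By Proposition~\ref{pro:fluct}, Lemma~\ref{lem:shell} applies with $\kappa=s/2+\Im g$. In particular,
\begin{equation}\label{eq:norms}
\norm M+\norm R\le C\lambda^{-2},\qquad\norm M_2\le C\lambda^{-1}.
\end{equation}
Let $\mathbf g$ and $\mathbf Z$ be the block diagonal operators with blocks $g_x$ and $Z_x$. The squared Hilbert--Schmidt norms of $R\delta_0$ and $R^*\delta_0$ both equal $4\eta^{-1}\Im g_0$. Proposition~\ref{pro:fluct} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:errors}
\norm{R(\mathbf g-g)}_2^2+\norm{R^*(\mathbf Z-Z)}_2^2\le C\lambda^{-2}\lambda^{-c}\lambda^{2c}=o(\lambda^{-2}).
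\end{equation}

We apply Gaussian integration by parts to each column of the identity $R(H-\zeta)=1$. Since $\partial R/\partial\xi_x=-\lambda R\delta_x\delta_x^*R$, we obtain the first self-consistent equation,
\begin{equation}\label{eq:sce1}
\E R=M+\lambda^2\,\E[R(\mathbf g-g)]M .
\end{equation}
By \eqref{eq:norms} and \eqref{eq:errors}, it implies $\norm{\E R-M}_2=o(\lambda^{-1})$ and $\tau(\E R-M)=o(1)$. Lemma~\ref{lem:shell} now shows that $\Im g\to\pi\rho(E)$. Hence $2\kappa\to s+\gamma$, and $|Z|\le2\norm B\Im g/s$ is bounded.

The same computation for $R^*BR(H-\zeta)=R^*B$ gives the second self-consistent equation,
\begin{equation}\label{eq:sce2}
\E[R^*BR]=M^*(B+Z)M+\mathcal EM,
\end{equation}
with the error term
\[
\mathcal E=(\E R-M)^*(B+Z)+\E[R^*(\mathbf Z-Z)]+\lambda^2\E[R^*BR(\mathbf g-g)].
\]
Each summand is $o(\lambda^{-1})$ in $\norm\cdot_2$. Thus $\lambda^2|\tau(\mathcal EMC)|\le\lambda^2\norm{\mathcal E}_2\norm M_2\norm C=o(1)$. Define
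\[
\mathcal G[Y]=\int_0^\infty e^{-(s+\gamma)t}e^{\ii tw}pYp\,e^{-\ii tw}\dd t .
\]
Since $Z$ stays in a bounded set of constant matrices, \eqref{eq:sce2} and Lemma~\ref{lem:shell} yield
\begin{equation}\label{eq:ladder}
\lambda^2\tau(R^*BRC)=\gamma\tr\av{\mathcal G[B+Z]C}+o(1).
\end{equation}
Constant matrices $C$ give $Z=\gamma\av{\mathcal G[B+Z]}+o(1)$. The map $Y\mapsto\gamma\av{\mathcal G[Y]}$ on $2\times2$ matrices is positive and sends $1$ to $\gamma/(s+\gamma)$, so it is a strict contraction. Therefore $Z$ converges to the unique solution of $Z_\infty=\gamma\av{\mathcal G[B+Z_\infty]}$.

The Laplace transform of \eqref{eq:boltzmann} is $\hat y_s=\mathcal G[B+\gamma\av{\hat y_s}]$. By uniqueness, $Z_\infty=\gamma\av{\hat y_s}$. Inserting this into \eqref{eq:ladder} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kinetic} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:kinetic}]
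Let $\zeta=u+\ii\eta/2$ with $u\in\R$. By \eqref{eq:residue},
\[
\frac\eta{\eta-\ii\omega}=\frac\eta{2\pi}\int\frac{\mathrm du}{(E-\bar\zeta)(E'-\zeta)} .
\]
The functions $\eta/(2\pi|E-\zeta|^2)$ and $\eta/(2\pi|E'-\zeta|^2)$ are probability densities in $u$ which concentrate at $E$ and $E'$. By the Cauchy--Schwarz inequality and uniform continuity, we may replace $\Phi(E,E')$ by $\Phi(u,u)$ under this integral, with an error $o(1)$ uniformly in $(E,E')$. So the integral on the left-hand side of \eqref{eq:laplace} equals
\[
\int\Phi(u,u)\frac\eta{2\pi}\tau\big(R(\zeta)^*BR(\zeta)C\big)\dd u+o(1).
\]
The integrand is bounded by a constant times $\Im g(\zeta)$, and $\int\Im g\dd u=\pi=\int\pi\rho\dd u$. By Lemma~\ref{lem:regular} and Proposition~\ref{pro:sce}, $\Im g\to\pi\rho$ almost everywhere on $\{\rho>0\}$. Scheff\'e's lemma shows that $\Im g\to\pi\rho$ in $L^1(\R)$. Hence we may pass to the limit under the integral, and Proposition~\ref{pro:sce} gives \eqref{eq:laplace}.

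For \eqref{eq:time} we may assume, by linearity and polarization, that $\varphi\ge0$ and $C=B^*$. The expression on the left is then the Fourier transform of a positive measure $n_\lambda$, the image of $\varphi(E)\,m_{B,B^*}$ under $\omega/\lambda^2$. Denote the right-hand side by $\psi(t)$.

In regime (W) we have $p=1$, so the mass $\tau(\varphi(H)BB^*)$ of $n_\lambda$ converges to $\psi(0)$ by strong resolvent convergence. By \eqref{eq:laplace} and the uniqueness of Laplace transforms, every vague limit point of $n_\lambda$ has the Fourier transform $\psi$ on $[0,\infty)$. In particular, no mass is lost. So $n_\lambda$ converges weakly, and its Fourier transform converges locally uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Write $p=(1+n\cdot\sigma)/2$ with $n=\pm d/|d|$. Then $p(a\cdot\sigma)p=(a\cdot n)p$. For $\beta=0$, the measure $\nu_E$ has mass $2\rho(E)$ and is invariant under the symmetries of the square. It follows that $\av{p(a\cdot\sigma)p}=\frac12a\cdot\sigma$ for $a\perp e_3$. The solution of \eqref{eq:boltzmann} with $B=S_i$ is therefore $y_t=e^{-\gamma t/2}pS_ip$. Now combine \eqref{eq:kubo2} with \eqref{eq:laplace} for $\Phi=-f^{[1]}$ and $C=v_j$.

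(ii) For $B=a\cdot\sigma$ we have $y_t=n_t\cdot\sigma$, where
\[
\partial_tn=n\times\Omega+\gamma(\av n-n),\qquad n_0=a .
\]
Define $\mathcal C_E(t)$ by $\av{n_t}=\mathcal C_E(t)a$. With $s'=s+\gamma$, the Laplace transform satisfies $s'\hat n+\Omega\times\hat n=a'$, where $a'=a+\gamma\av{\hat n}$. Hence
\[
\hat n=\frac{s'a'-\Omega\times a'+\Omega(\Omega\cdot a')/s'}{s'^2+|\Omega|^2}.
\]
Since $\Omega$ is odd, averaging gives $s'\av{\hat n}=(1-\Lambda)a'$, that is, $(s+\gamma\Lambda)\av{\hat n}=(1-\Lambda)a$. This is the stated Laplace transform. It is symmetric, and the first claim follows from \eqref{eq:time}.

After the rescaling, the Laplace transform of $\mathcal C_E(t/u^2)$ converges to $(s+\gamma^{-1}\av{|\Omega|^2-\Omega\Omega^{\mathsf T}})^{-1}$. The function $a\cdot\mathcal C_E(|t|)a$ is positive definite, being a real diagonal matrix element of a contraction semigroup on $L^2(\nu_E;\R^3)$. The argument used for \eqref{eq:time} thus gives convergence for every $t$.
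\end{proof}

\section{Proof of the Fluctuation Estimate}

In this section we prove Proposition~\ref{pro:fluct}. The idea of transferring $\ell^4$ bounds from the free to the random resolvent, and of inserting them into the Poincar\'e inequality, is taken from \cite{BDH}. We give a short version which suffices on the kinetic scale. Constants may depend on $E$, $s$ and $B$. For $\vartheta\in(0,1)$, put
\[
\eta_1=\lambda^{2-\vartheta},\qquad\zeta_1=E+\ii\eta_1,\qquad W=|h-\zeta_1|^{-1/2}.
\]

\begin{lem}\label{lem:free}
There is $c_0\in(0,1/2)$, independent of $\vartheta$, such that for small $\lambda$,
\[
\norm{W\delta_0}^2\le C|\log\lambda|,\qquad\norm W_{\ell^2\to\ell^4}\le C\lambda^{-1/2+c_0}.
\]
\end{lem}

\begin{proof}
The compact analytic curve $F_E$ contains no segment, so it has only finite order of contact with lines. By compactness, this holds uniformly for $F_{E'}$ with $E'$ in a small neighbourhood of $E$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} gives, for these $E'$,
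\[
\Big|\int e^{\ii k\cdot x}p\dd\nu_{E'}\Big|\le C(1+|x|)^{-c}.
\]
Choose a smooth cutoff $\phi$ supported in this neighbourhood and equal to $1$ near $E$. The symbol $(1-\phi(h))W^2$ is smooth, uniformly in $\lambda$. For $\phi(h)W^2$ we integrate the last bound against $|E'-\zeta_1|^{-1}\dd E'$. Together,
\[
|(W^2)_{x0}|\le C|\log\eta_1|(1+|x|)^{-c},
\]
which contains the first claim.

We split this kernel at $|x|=\eta_1^{-1/4}$. By Young's inequality, the inner part has norm at most $C\eta_1^{-1/4}|\log\eta_1|$ from $\ell^{4/3}$ to $\ell^4$. The outer part has norm at most $C\eta_1^{c/4}|\log\eta_1|$ from $\ell^1$ to $\ell^\infty$, and at most $C\eta_1^{-1}$ on $\ell^2$. Interpolation yields
\[
\norm W^2_{\ell^2\to\ell^4}=\norm{W^2}_{\ell^{4/3}\to\ell^4}\le C\eta_1^{-1/2+c_0}
\]
for some $c_0\in(0,1/2)$. It remains to use $\eta_1\ge\lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:fluct}]
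We first reduce to finitely many variables. Let $L=\lambda^{-10}$, and let $R^L$ be the resolvent at $\zeta=E+\ii\eta/2$ after setting $\xi_x=0$ for $|x|>L$. Put $\theta(x)=(1-|x|/L)_+$. Both Hamiltonians, minus $\zeta$, map $\theta R^L\delta_0$ to $\delta_0+O((L\eta)^{-1})$. Hence $\norm{(R-R^L)\delta_0}\le C(L\eta^2)^{-1}\le C\lambda^6$. The truncation thus changes $g_0$ and $Z_0$ by $O(\lambda^6)$. We work with the truncated potential from now on.

For self-adjoint $n\times n$ matrices $A_x$, the bound for Gaussian matrix series \cite[Theorem 4.1]{Tropp} gives
\[
\P\Big(\Big\lVert\sum_x\xi_xA_x\Big\rVert\ge u\Big)\le2n\exp\Big(-\frac{u^2}{2\norm{\sum_xA_x^2}}\Big).
\]
We apply it to $A_x=\lambda W\delta_x\delta_x^*W$ with $|x|\le L$. These operators act on a space of dimension $O(L^2)$, and
\[
\sum_xA_x^2\le\lambda^2\norm{W\delta_0}^2W^2\le C\lambda^\vartheta|\log\lambda| .
\]
Moreover, $\norm{\lambda^2WwW}\le C\lambda^\vartheta$. Therefore $\norm{W(\lambda\xi+\lambda^2w)W}\le1/2$ outside an event whose probability is smaller than every power of $\lambda$.

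Since $W(h-\zeta_1)W$ is unitary, outside this event we have $R_1:=R(\zeta_1)=WY_1W$ with $\norm{Y_1}\le2$. The identity
\[
R=R_1+(\zeta-\zeta_1)R_1^2+(\zeta-\zeta_1)^2R_1RR_1,
\]
together with $|\zeta-\zeta_1|\le\eta_1$ and $\norm W^2\le\eta_1^{-1}$, shows that
\[
R=WYW,\qquad\norm Y\le6+4\eta_1\norm R\le C\lambda^{-\vartheta}.
\]
By Lemma~\ref{lem:free} we conclude that, for small $\lambda$,
\begin{align*}
|g_0|&\le\lambda^{-2\vartheta},&\norm{R\delta_0}_{\ell^4}&\le\lambda^{-1/2+c_0-2\vartheta},\\
\norm{R\delta_0}_{\ell^2}&\le\lambda^{-1-2\vartheta},&\norm{R^*}_{\ell^2\to\ell^4}&\le\lambda^{-3/2+c_0-2\vartheta}.
\end{align*}

The derivatives with respect to $\xi_x$ are
\[
\partial_xg_0=-\lambda R_{0x}R_{x0},\qquad\partial_xZ_0=-\lambda^3\big((R^*)_{0x}(R^*BR)_{x0}+(R^*BR)_{0x}R_{x0}\big).
\]
By \eqref{eq:kramers} and H\"older's inequality, the Euclidean norms of the gradients satisfy
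\begin{align*}
|\nabla g_0|&\le C\lambda\norm{R\delta_0}_{\ell^4}^2\le C\lambda^{2c_0-4\vartheta},\\
|\nabla Z_0|&\le C\lambda^3\norm{R\delta_0}_{\ell^4}\norm{R^*}_{\ell^2\to\ell^4}\norm{R\delta_0}_{\ell^2}\le C\lambda^{2c_0-6\vartheta}.
\end{align*}
On the exceptional event, $g_0$ and both gradients are bounded by a fixed power of $\lambda^{-1}$, so this event is negligible. We choose $\vartheta=c_0/10$ and apply the Gaussian Poincar\'e inequality $\norm{F-\E F}_{L^4}\le C\norm{\,|\nabla F|\,}_{L^4}$, see \cite{Pisier}. This proves the proposition with $c=c_0$.
\end{proof}

\end{document}
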